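\documentclass[a4paper]{article}
\usepackage{amsmath,amsthm,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}
\def\e{\varepsilon}
\def\la{\lambda}
\def\de{\delta}
\def\A{\mathcal{A}}
\def\D{\mathcal{D}}
\def\cH{\mathcal{H}}
\def\J{\mathcal{J}}
\def\cL{\mathcal{L}}
\def\cP{\mathcal{P}}
\def\cS{\mathcal{S}}
\def\T{\mathcal{T}}
\def\V{\mathcal{V}}
\def\q{\mathfrak{q}}
\def\gr{\mathcal{H}^{\mathrm{gr}}}
\def\ef{\mathcal{H}^{\mathrm{eff}}}
\def\wt{\widetilde}
\def\wh{\widehat}

\begin{document}

\title{\textbf{Thin networks of periodic waveguides: virtual levels and effective operators at all energies}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider a self-adjoint elliptic system of arbitrary order in a finite or infinite network of cylindrical or periodic waveguides. Near every energy that is not a flat band of the waveguides, we approximate its resolvent in the operator norm by that of a differential operator on the graph. The error estimate is uniform in the graph. The vertex conditions are given by the polynomially bounded solutions in the junctions, and no restriction is placed on the structure of the threshold. Every junction has a self-adjoint thin limit, which is determined by the leading terms of these solutions, while the trapped modes contribute a pole. This proves the conjectures of Borisov and Cardone on virtual levels and threshold eigenvalues.
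\end{abstract}

\section{Introduction}

This paper deals with elliptic operators in networks of thin waveguides. We ask which operator on the underlying graph describes the resolvent near a given energy when the width is small.

Borisov and Cardone \cite{BC} answered this question for a strip with a twisted combination of Dirichlet and Neumann conditions. They found that the effective boundary condition depends on whether the rescaled operator has a virtual level at the threshold. At the end of their Section~2 they made two conjectures. The first is that this mechanism does not depend on the model. The second is that an eigenvalue at the threshold produces a pole of the resolvent, with the eigenprojection as the residue.

Most of the literature concerns the Laplacian in networks of cylinders. For the Neumann condition at the bottom of the spectrum, the convergence of spectra and of resolvents is well understood \cite{EP,P2}; for recent operator estimates see \cite{CEK,CW}. For the Dirichlet condition, a decoupling case was treated in \cite{P1}, and resonant bent strips in \cite{ACF,CE,Ca}. The closest results to ours are those of Molchanov and Vainberg \cite{MV1,MV2} and Grieser \cite{G}. They expressed the vertex conditions through the scattering matrices of the junctions. The former papers study scattering solutions and the resolvent on compactly supported data. The latter gives the asymptotics of the eigenvalues for compact graphs. Criteria for the absence of virtual levels are found in \cite{BN,Pa}.

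For systems and for periodic waveguides, the dispersion curves can touch a given energy to any order, and different orders can occur together. This already happens for elastic rods. Threshold resonances in such waveguides were studied by Nazarov \cite{N2}. Operator estimates are known for periodic media without junctions, by the threshold method of Birman and Suslina \cite{BS}, and for one infinite elastic rod \cite{CVZ}. We know of no such estimate for a network at a general threshold.

We prove three theorems. The first approximates the resolvent by that of a graph operator. It allows any orders of contact, propagating waves, virtual levels and embedded eigenvalues, all at once. The graph may be infinite, and the junctions may be slightly detuned. The second theorem gives the limiting vertex conditions. Each term in the asymptotics of a solution is assigned a weight, and only the terms of the largest weight survive in the limit. Together the two theorems prove both conjectures of \cite{BC}. The third theorem shows that a finite network has a limit also when waves of different orders are present. Curved edges and flat bands are not treated.

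The theory of a single junction in exponentially weighted spaces, including the flux form, goes back to Nazarov and Plamenevsky \cite{NP}. We prove the part that we need. The reduction to the finite-dimensional space of polynomial solutions is in the spirit of Mielke \cite{M}. The new step is to associate with a function in the network a spline on the graph that has exactly the same fluxes through all cross-sections. This avoids any expansion of the resolvent near the threshold, and for this reason no nondegeneracy condition is needed.

\section{Formulation of the problem and the main results}

Fix $r,M\geqslant1$. A \emph{cell} is a bounded Lipschitz domain $C\subset\mathbb{R}^d$ with two further objects. The first is a closed subspace $\V(C)\subset W_2^r(C;\mathbb{C}^M)$ that contains $C_0^\infty(C)$ and is invariant under multiplication by smooth functions. It encodes the boundary conditions. The second is a Hermitian form
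\[
h_C(u,\wt u)=\sum_{|\alpha|,|\alpha'|\leqslant r}\int_C(A_{\alpha\alpha'}\partial^\alpha u,\partial^{\alpha'}\wt u)
+\sum_{|\alpha|,|\alpha'|<r}\int_{\partial C}(B_{\alpha\alpha'}\partial^\alpha u,\partial^{\alpha'}\wt u)
\]
with bounded measurable coefficients. We assume the G\aa rding inequality $h_C(u,u)\geqslant c\|u\|^2_{W_2^r}-c'\|u\|^2_{L_2}$ on $\V(C)$. On a union of cells, $\V$ is the space of $W_2^r$-functions whose restrictions lie in the spaces $\V(C)$, and $h=\sum h_C$. Examples are magnetic Schr\"odinger operators with any combination of Dirichlet, Neumann and Robin conditions, anisotropic elasticity, and Kirchhoff plates.

A \emph{waveguide} is a domain $\Pi$ whose pieces $\Pi_n=\Pi\cap\{n<x<n+1\}$, $n\in\mathbb{Z}$, are translates of one cell. Here $x$ is the first coordinate. Let $\cH(k)$ be the operator in $L_2(\Pi_0)$ generated by $h$ on the functions satisfying $u(x+1,\cdot)=e^{ik}u(x,\cdot)$. We fix $E\in\mathbb{R}$ and make one assumption:
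\begin{equation}\label{A}
E\text{ is an eigenvalue of }\cH(k)\text{ for only finitely many }k\in\mathbb{R}/2\pi\mathbb{Z}.
\end{equation}
It fails only if a dispersion curve is identically equal to $E$. It always holds for cylinders, whose unfolded dispersion curves tend to infinity.

By Rellich's theorem \cite[Ch.~VII]{K}, the eigenvalues $\la_j(k)$ and the orthonormal eigenfunctions $\psi_j(k)$ of $\cH(k)$ can be chosen locally analytic in $k$. A \emph{channel} is a branch together with a point $k_j$ such that $\la_j(k_j)=E$. We write
\[
\la_j(k_j+\kappa)=E+c_j\kappa^{m_j}a_j(\kappa),\qquad c_j\ne0,\quad a_j(0)=1,
\]
and call $m_j$ the \emph{order} of the channel. We extend the eigenfunctions quasi-periodically to $\Pi$ and put $\psi_j:=\psi_j(k_j)$ and $\Psi_j(\kappa):=a_j(\kappa)^{-1/2}\psi_j(k_j+\kappa)$. Let $\cP$ be the space of vectors $p=(p_j)$ of polynomials with $\deg p_j<m_j$. We define
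\[
\Psi[p]:=\sum_j p_j(-i\partial_\kappa)\Psi_j(\kappa)\big|_{\kappa=0},\qquad
\D:=\operatorname{diag}(c_jD^{m_j}),\qquad D:=-i\frac{d}{dx}.
\]
The functions $\Psi[p]$ are the Floquet waves at the energy $E$. For the Laplacian in a cylinder, $\Psi[p]=\sum p_j(x)\psi_j$.

Now take a connected finite or countable graph. A \emph{network} $\Omega$ is obtained by replacing each vertex $v$ by a cell $C_v$, called the core, and each edge $e$ by the piece $0<x<N_e$ of a waveguide. The pieces are attached to the cores along their end sections. Here $N_e$ is an integer or $+\infty$, and $N:=\inf N_e\geqslant6$. The \emph{junction} $\Omega_v$ is the core $C_v$ with all adjacent edges prolonged to infinity, each keeping its own coordinate $x$. We assume that all junctions are copies of finitely many model ones, and that all waveguides satisfy \eqref{A}.

Let $\T_v\subset L_2(\Omega_v)$ be the eigenspace of the junction at $E$, that is, the space of trapped modes. Let $P_v$ be the orthogonal projection onto it. Having fixed these spaces, we allow a \emph{detuning}: to each $h_{C_v}$ we add an arbitrary Hermitian form $w_v$ on $\V(C_v)$ of norm at most $\mu$. The self-adjoint operators generated by the resulting forms in $L_2(\Omega)$ and $L_2(\Omega_v)$ are denoted by $\cH$ and $\cH_v$.

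Let $\cP_v$ be the direct sum of the spaces $\cP$ over the edge ends at $v$. Suppose that $s$ is a polynomially bounded weak solution of
\begin{equation}\label{pair}
(\cH_v-E)s=\tau,\qquad\tau\in\T_v.
\end{equation}
We shall see that there is a unique $p(s)\in\cP_v$ such that $s-\Psi[p(s)]$ decays exponentially along each outlet of $\Omega_v$. Put
\[
\Lambda_v:=\{(p(s),P_vs,\tau):\ (s,\tau)\text{ satisfies \eqref{pair}}\}.
\]
If $\mu=0$, then necessarily $\tau=0$, and $\Lambda_v=\cL_v\times\T_v\times\{0\}$. Here $\cL_v\subset\cP_v$ consists of the asymptotics of all polynomially bounded solutions of $(\cH_v-E)s=0$.

The graph operator $\gr$ acts on pairs $\Phi=(\phi,t)$. Here $\phi$ has one component $\phi_j\in L_2(0,N_e)$ for each edge and each of its channels, and $t=(t_v)\in\bigoplus_v\T_v$. Let $T_v\phi\in\cP_v$ be the collection of the Taylor polynomials of $\phi_j$ of degree $m_j-1$ at the edge ends at $v$. The operator is defined by
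\[
\gr(\phi,t)=(\D\phi,\tau),\qquad\phi_j\in W_2^{m_j},\qquad(T_v\phi,t_v,\tau_v)\in\Lambda_v\quad\text{for all }v,
\]
where the norms are square summable over the graph.

To compare the two operators, we let $J\phi$ vanish on the cores and put
\[
J\phi:=\sum_j\psi_j\int_n^{n+1}\phi_j\,dx\quad\text{on the $n$-th cell of an edge}.
\]
Let $\zeta_v$ be a cut-off equal to one on $C_v$ and on the $[N/3]$ nearest cells of each adjacent edge, and decreasing to zero in the next cell. If $N=\infty$, then $\zeta_v=1$. Put $J_0t:=\sum_v\zeta_vt_v$ and $\J\Phi:=J\phi+J_0t$. The largest and the smallest order of a channel are denoted by $m$ and $m_*$; both are $1$ if there are no channels.

\begin{theorem}\label{th1}
There exist $\mu_0,\beta>0$ such that for $\mu\leqslant\mu_0$ the operator $\gr$ is self-adjoint, and for $\la\in\mathbb{C}\setminus\mathbb{R}$ and $0<\de\leqslant1$
\[
\big\|\de(\cH-E-\de\la)^{-1}-\J(\de^{-1}\gr-\la)^{-1}\J^*\big\|
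\leqslant C\big(\de^{\frac1{2m}}+N^{-\frac12}+\mu+\de^{-1}e^{-\beta N/3}\big).
\]
The norm is that of operators in $L_2(\Omega)$. The constant $C$ depends only on $\la$, $E$ and the model junctions.
\end{theorem}

To describe the limit $\de\to0$, we expand the elements of $\cP_v$ in the monomials $(x-x_e)^a$, where $x_e\in\{0,N_e\}$ is the end at $v$. To such a monomial in the channel $j$ we assign the \emph{weight}
\[
\frac{a+1/2}{m_j}\in(0,1).
\]
The weight of $p\ne0$ is the largest weight of its terms. The \emph{leading part} of $p$ is the sum of its terms of that weight. Let $\cL_v^0$ be the span of the leading parts of the elements of $\cL_v$. Let $\gamma$ be the least positive difference of two weights, and $\gamma=1$ if there is none. We denote by $\ef$ the operator $\D$ on the graph with the vertex conditions $T_v\phi\in\cL_v^0$.

\begin{theorem}\label{th2}
Let $\mu=0$ and $N\geqslant c\,\de^{-1/m_*}$ with a fixed $c>0$. Then $\ef$ is self-adjoint and
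\[
\big\|\de(\cH-E-\de\la)^{-1}-J(\de^{-1}\ef-\la)^{-1}J^*+\la^{-1}J_0J_0^*\big\|\leqslant C\big(\de^{\frac1{2m}}+\de^\gamma\big).
\]
The unitary dilation of each channel by the factor $\de^{1/m_j}$ transforms $\de^{-1}\ef$ into the operator $\D$ with the same vertex conditions on the intervals of lengths $\de^{1/m_j}N_e$. For a single junction this operator does not depend on $\de$.
\end{theorem}

If the edges have lengths $\ell_e/\e$, $\de=\e^m$ and the orders are not all equal, the condition on $N$ fails. This case is covered by the next theorem. Let $U_\e$ be the unitary dilation from the graph with the lengths $\ell_e$ to the graph with the lengths $\ell_e/\e$.

\begin{theorem}\label{th3}
Let the graph be finite, $\mu=0$ and $N_e=\ell_e/\e<\infty$. Let $\e\to0$ along a sequence on which the numbers $e^{ik_jN_e}$ are constant. Then there is a self-adjoint operator in a closed subspace of $L_2$ on the graph with the lengths $\ell_e$ whose resolvent $R(\la)$, extended by zero, satisfies
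\[
\big\|\e^m(\cH-E-\e^m\la)^{-1}-JU_\e R(\la)U_\e^*J^*+\la^{-1}J_0J_0^*\big\|\leqslant C\e^{1/2}.
\]
If $\phi=R(\la)f$, then $c_jD^m\phi_j-\la\phi_j=f_j$ in the channels of order $m$. In the other channels $\phi_j$ is a polynomial of degree less than $m_j$.
\end{theorem}

We now comment on these results. The domain $\e\Omega$ is a network of width $\e$ with the edge lengths $\e N_e$. For the Laplacian and $\de=\e^2$, the operator $\de(\cH-E-\de\la)^{-1}$ is unitarily equivalent to the resolvent in $\e\Omega$ at the point $E\e^{-2}+\la$, which is the object studied in \cite{BC}. On cylindrical edges $N_e$ need not be an integer. One takes the true wave numbers as $k_j$ and lets the last cell have a length between $1$ and $2$, and the proofs are unchanged. The map $\J$ is almost isometric on the range of the graph resolvent, see Lemma~\ref{slow}.

The space $\cL_v^0$ is the sum of its parts of fixed weight. The parts of weights $w$ and $1-w$ annihilate each other with respect to the boundary form of $\D$, and each determines the other. Hence the effective conditions depend only on the solutions of weight at most $1/2$. We call the solutions of weight less than $1/2$ \emph{virtual levels}. If there are none, all boundary values of weight less than $1/2$ vanish, and these are the Dirichlet conditions. In general, only boundary values of equal weight can be coupled. For instance, a propagating wave can be coupled to the first derivative in a channel of order three, but never to a channel of order two. This settles the first conjecture of \cite{BC}.

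For the Laplacian with cylindrical edges, at any threshold, the orders are $1$ and $2$, and the rate in Theorem~\ref{th2} is $\de^{1/4}=\e^{1/2}$. Let $V$ be the space of limiting amplitudes of the bounded solutions that contain no propagating waves. In the channels of order two, the vector of boundary values lies in $V$ and the vector of outward derivatives lies in $V^\perp$. The propagating waves are coupled only to each other. For the twisted strip at $E=\pi^2/4$, the space $V$ is trivial or is spanned by $(1,\pm1)$. This gives the three effective operators of \cite[Th.~2.1]{BC}.

For a single junction with $\mu=0$, the operator $J_0J_0^*$ is the eigenprojection $P$. For $z=\de\la$ and a compactly supported bounded function $\chi$, Theorem~\ref{th1} and Lemma~\ref{slow} give
\[
\big\|\chi\big((\cH-E-z)^{-1}+z^{-1}P\big)\big\|\leqslant C|z|^{-1+\frac1{2m}}.
\]
This proves the second conjecture. The pole is the leading term only locally. In the global norm it has the same order as the effective resolvent.

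Finally, let $h(u,u)=\|\mathcal{B}u\|^2$ with a differential operator $\mathcal{B}$, and let $E=0$. Then the orders are even and $\mathcal{B}\Psi_j(\kappa)=O(\kappa^{m_j/2})$. So $\mathcal{B}\Psi[p]=0$ whenever $p$ has weight less than $1/2$. For a virtual level $s$ the function $\mathcal{B}s$ therefore decays exponentially, and testing the equation with $s$ gives $\mathcal{B}s=0$; compare \cite{N1}. Thus the virtual levels are constants for the Neumann Laplacian and rigid motions for elasticity. An elastic rod has channels of orders $4,4,2,2$ with $k_j=0$ \cite{M,N1}. Theorem~\ref{th3} then gives the uniform resolvent convergence for three-dimensional elastic frames, with the rate $\e^{1/2}$.

\section{Preliminaries}

We first consider one waveguide $\Pi$. Let $\|u\|_n$ be the norm in $W_2^r(\Pi_n)$, and let $\|f\|_*$ be the norm in the antidual $\V^*$. For $u$ locally in $\V$ we define the functional $\A u$ on compactly supported elements of $\V$ by $\langle\A u,\wt u\rangle=h(u,\wt u)-E(u,\wt u)$. The same symbol is used for the junctions and the network.

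Let $\xi_0(x)$ be smooth, equal to $0$ for $x<1/3$ and to $1$ for $x>2/3$. Put $\xi_n=\xi_0(\cdot-n)$ and $\chi_n=\xi_n-\xi_{n+1}$. The \emph{flux form}
\[
Q_n(u,\wt u):=h_{\Pi_n}(u,\xi_n\wt u)-h_{\Pi_n}(\xi_nu,\wt u)
\]
is compact on $\V(\Pi_n)$, since its terms of the highest order cancel. It satisfies
\begin{gather}
\langle\A(\xi_nu),\wt u\rangle=\langle\A u,\xi_n\wt u\rangle-Q_n(u,\wt u),\label{comm}\\
Q_n(u,\wt u)-Q_{n+1}(u,\wt u)=\langle\A u,\chi_n\wt u\rangle-\overline{\langle\A\wt u,\chi_nu\rangle}.\label{flux}
\end{gather}
Its counterpart for $\D$ is
\[
\q_x(\phi,\wt\phi):=i\sum_jc_j\sum_{a+b=m_j-1}D^a\phi_j(x)\,\overline{D^b\wt\phi_j(x)},
\]
for which
\begin{equation}\label{green}
(\D\phi,\wt\phi)_{L_2(x,y)}-(\phi,\D\wt\phi)_{L_2(x,y)}=\q_x(\phi,\wt\phi)-\q_y(\phi,\wt\phi).
\end{equation}
On $\cP$ the form $\q=\q_x$ is skew-Hermitian, nondegenerate and independent of $x$.

\begin{lemma}\label{lmQ}
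For $p,\wt p\in\cP$ we have $\A\Psi[p]=0$ and $Q_n(\Psi[p],\Psi[\wt p])=\q(p,\wt p)$.
\end{lemma}

\begin{proof}
The first claim follows from $\A\Psi_j(\kappa)=c_j\kappa^{m_j}a_j(\kappa)\Psi_j(\kappa)$. By \eqref{flux} it remains to consider $n=0$. For real $\kappa,\kappa'$ put
\[
Q=Q_0(\Psi_j(\kappa),\Psi_l(\kappa')),\qquad S=(\chi_0\Psi_j(\kappa),\Psi_l(\kappa')).
\]
Quasi-periodicity and \eqref{flux} give
\[
\big(1-e^{i(k_j+\kappa-k_l-\kappa')}\big)Q=\big(c_j\kappa^{m_j}a_j(\kappa)-c_l\kappa'^{\,m_l}a_l(\kappa')\big)S.
\]
If $k_j\ne k_l$ modulo $2\pi$, then $Q$ lies in the ideal of analytic germs generated by $\kappa^{m_j}$ and $\kappa'^{\,m_l}$. If $k_j=k_l$, then both $a_j(\kappa)S$ and $a_l(\kappa')S$ equal the Kronecker symbol $\delta_{jl}$ at $\kappa=\kappa'$. Hence in both cases, modulo this ideal,
\[
Q=i\,\delta_{jl}\,c_j\,\frac{\kappa^{m_j}-\kappa'^{\,m_j}}{\kappa-\kappa'}.
\]
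The right hand side is the value of $\q_0$ on $e^{i\kappa x}$ in the channel $j$ and $e^{i\kappa'x}$ in the channel $l$. The derivatives that define $\Psi[p]$ and $\Psi[\wt p]$ annihilate the ideal, and they turn these exponentials into $p_j$ and $\wt p_l$.
\end{proof}

For a function $u$ on $\Pi_n$ we define $p_n(u)\in\cP$ by
\begin{equation}\label{pn}
\q(p_n(u),\wt p)=Q_n(u,\Psi[\wt p])\quad\text{for all }\wt p\in\cP.
\end{equation}
Let $|p|_n$ be the Euclidean norm of the vector $(p_j^{(a)}(n))_{j,a}$. The unit shift of $\Psi[p]$ corresponds to the map $p_j\mapsto e^{ik_j}p_j(\cdot+1)$, which preserves $\q$. Therefore, uniformly in $n$,
\begin{equation}\label{loc}
\begin{gathered}
p_n(\Psi[p])=p,\qquad|p_n(u)|_n\leqslant C\|u\|_n,\qquad\|\Psi[p]\|_n\leqslant C|p|_n,\\
\Big\|\Psi[p]-\sum_jp_j(n)\psi_j\Big\|_n\leqslant C\sum_j\sum_{a\geqslant1}|p_j^{(a)}(n)|.
\end{gathered}
\end{equation}

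Let $\V_b$ and $\V_b^*$ be the spaces with the norms $\|u\|_{(b)}=\|e^{bx}u\|_\V$ and $\|f\|_{*,b}=\|e^{bx}f\|_*$.

\begin{lemma}\label{lmline}
For small $\beta>0$ the operators $\A:\V_{\pm\beta}\to\V^*_{\pm\beta}$ have bounded inverses $G_\pm$. If $f\in\V_\beta^*\cap\V_{-\beta}^*$, then $G_+f-G_-f\in\Psi[\cP]$. For all $u\in\V$,
\begin{equation}\label{line}
\sum_n\|u-\Psi[p_n(u)]\|_n^2\leqslant C\|\A u\|_*^2.
\end{equation}
\end{lemma}

\begin{proof}
We use the Gelfand transform $\wh f(k)=\sum_ne^{-ikn}f(\cdot+n)$, see \cite{Ku,NP}. It takes $\A$ on $\V_b$ to the analytic Fredholm family $\cH(k)-E$ on the line $\operatorname{Im}k=b$. By \eqref{A}, for small $\beta$ this family is invertible in the strip $|\operatorname{Im}k|\leqslant\beta$, except at the points $k_j$. Hence $G_\pm$ exist, and $G_\pm f$ is the mean of $(\cH(k)-E)^{-1}\wh f(k)$ over the line $\operatorname{Im}k=\pm\beta$. Near $k_j$, with $\kappa=k-k_j$,
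\[
(\cH(k)-E)^{-1}=\sum_{l:\,k_l=k_j}\frac{\langle\,\cdot\,,\Psi_l(\overline\kappa)\rangle}{c_l\kappa^{m_l}}\,\Psi_l(\kappa)+\text{a holomorphic term}.
\]
The residues are combinations of $\partial_\kappa^a\Psi_l(0)$ with $a<m_l$. This proves the second claim.

It suffices to prove \eqref{line} for compactly supported $u$. Put $f=\A u$. For each $n$ there is $p\in\cP$ such that
\[
u=G_+f=G_-(\xi_nf)+G_+((1-\xi_n)f)+\Psi[p].
\]
Together with \eqref{loc} this gives
\[
\|u-\Psi[p_n(u)]\|_n\leqslant C\|u-\Psi[p]\|_n\leqslant C\sum_le^{-\beta|n-l|}\|\chi_lf\|_*.
\]
It remains to use Young's inequality and the bound $\sum_l\|\chi_lf\|_*^2\leqslant C\|f\|_*^2$.
\end{proof}

We fix one $\beta$ for all waveguides and turn to a junction $\Omega_v$. In the definition of the weighted spaces we replace $x$ by a smooth version of the distance to the core. We write the formulas for outlets along which $x$ increases. For the other outlets $\xi_n$ is replaced by $1-\xi_n$, which changes the sign of the flux. Accordingly, $\q_v$ is the sum of the forms $\q$ over the initial ends at $v$ minus their sum over the terminal ends.

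Let $p^v(u)\in\cP_v$ be the collection of $p_n(u)$ over the cells adjacent to the core. The norm $|p|$ in $\cP_v$ is that of the derivatives at the edge ends. A subspace is called \emph{Lagrangian} if it coincides with its annihilator with respect to a given form.

\begin{lemma}\label{lmjun}
The space $\T_v$ is finite-dimensional and lies in $\V_\beta$, so that $P_v$ extends to $\V_{-\beta}$ and $\V^*_{-\beta}$. The space $\cL_v$ is Lagrangian for $\q_v$. For small $\mu$ the following holds.

\emph{(a)} Every $f\in\V^*_{-\beta}$ can be written as $f=\A y+\tau$ with $\tau\in\T_v$ and
\[
\|y\|_{(-\beta)}+\|\tau\|\leqslant C\|f\|_{*,-\beta},\qquad\|\tau-P_vf\|\leqslant C\mu\|f\|_{*,-\beta}.
\]

\emph{(b)} If $s\in\V_{-\beta}$ and $\A s=\tau\in\T_v$, then $s$ is polynomially bounded, $p(s)$ is well defined, and
\begin{gather*}
|p^v(s)-p(s)|\leqslant C\|\tau\|,\qquad\|\tau\|\leqslant C\mu\big(|p(s)|+\|P_vs\|\big),\\
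\|s-P_vs\|_{(-\beta)}\leqslant C\big(|p(s)|+\mu\|P_vs\|\big).
\end{gather*}

\emph{(c)} The space $\Lambda_v$ is Lagrangian for the form $\q_v(p,\wt p)+(\tau,\wt t)-(t,\wt\tau)$.
\end{lemma}

\begin{proof}
Let $\A^0=\A-w_v$. Let $\xi$ equal $\xi_0$ on the outlets and zero on the core. We apply Lemma~\ref{lmline} to $\xi u$ and the G\aa rding inequality to $(1-\xi)u$. By \eqref{comm} we obtain
\[
\|u\|_{(b)}\leqslant C\|\A^0u\|_{*,b}+\|Ku\|,\qquad b=\pm\beta,
\]
with a compact operator $K$. Hence both operators $\A^0:\V_{\pm\beta}\to\V^*_{\pm\beta}$ have finite-dimensional kernels and closed ranges. They are adjoint to each other, so the range of each is the annihilator of the kernel of the other.

Let $s\in\V_{-\beta}$, and let $\A s$ or $\A^0s$ equal $\tau\in\V_\beta$. On an outlet, $\xi s=G_-\A(\xi s)$. By Lemma~\ref{lmline} there is $p(s)$ such that $s-\Psi[p(s)]$ belongs to $\V_\beta$ along the outlet. By \eqref{loc}, $p_n(s)\to p(s)$ exponentially, so $p(s)$ is unique. Summing \eqref{flux} over $n$, we get $|p^v(s)-p(s)|\leqslant C\|\tau\|_{(\beta)}$.

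If $\tau=0$, then $p_n(s)=p(s)$ for all $n$. If in addition $s\in\V$, then $|p(s)|_n\to0$, and so $p(s)=0$. Denote by $\cS$ the kernel of $\A^0$ in $\V_{-\beta}$. We have shown that $\T_v$ is the kernel of $\A^0$ in $\V_\beta$, and also the kernel of the map $s\mapsto p(s)$ on $\cS$.

A vector $p\in\cP_v$ belongs to $\cL_v$ if and only if $\A^0(\xi\Psi[p])\in\A^0\V_\beta$. This holds if and only if $\A^0(\xi\Psi[p])$ annihilates $\cS$. For $s\in\cS$, by \eqref{comm} and \eqref{pn},
\[
\langle\A^0(\xi\Psi[p]),s\rangle=-\q_v(p,p(s)).
\]
So $\cL_v$ is Lagrangian, and $\dim\cS=\frac12\dim\cP_v+\dim\T_v$.

The range of $\A^0$ in $\V^*_{-\beta}$ is the kernel of $P_v$. Thus the map $(y,\tau)\mapsto\A^0y+\tau$ from $\V_{-\beta}\times\T_v$ to $\V^*_{-\beta}$ is onto, and its kernel is $\cS\times\{0\}$. For small $\mu$ the map $(y,\tau)\mapsto\A y+\tau$ is still onto. It has a uniformly bounded right inverse and a kernel of the same dimension. Since $P_v\A^0=0$, we have $\tau-P_vf=-P_vw_vy$. This proves (a).

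In (b) we have $\tau=P_vw_vs$, so $\|\tau\|+\|\A^0s\|_{*,-\beta}\leqslant C\mu\|s\|_{(-\beta)}$. The map $u\mapsto(\A^0u,p^v(u),P_vu)$ on $\V_{-\beta}$ is injective and has a closed range, so it is bounded below. Applying it to $s-P_vs$, we get
\[
\|s-P_vs\|_{(-\beta)}\leqslant C\big(|p(s)|+\mu\|s\|_{(-\beta)}\big).
\]
For small $\mu$ this yields (b).

By (b) the map $(s,\tau)\mapsto(p(s),P_vs,\tau)$ is injective. Hence $\dim\Lambda_v=\dim\cS$, which is half the dimension of $\cP_v\times\T_v\times\T_v$. Take two solutions of \eqref{pair}, test each equation with the other solution multiplied by $1-\xi_n$, and let $n\to\infty$. By Lemma~\ref{lmQ},
\[
(\tau,P_v\wt s)-(P_vs,\wt\tau)=-\q_v(p(s),p(\wt s)).
\]
So the form in (c) vanishes on $\Lambda_v$, and the dimension count proves (c).
\end{proof}

\section{Proof of Theorem~\ref{th1}}

Families indexed by vertices or edges are measured in the $\ell_2$-norm. All constants are uniform in the network, because there are finitely many model junctions and waveguides.

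The lengths of the edges are bounded below, so the map $\phi\mapsto(T_v\phi)$ from $\bigoplus W_2^{m_j}$ to $\bigoplus_v\cP_v$ is bounded and onto. By \eqref{green}, the expression $(\gr\Phi,\wt\Phi)-(\Phi,\gr\wt\Phi)$ is the sum over $v$ of the forms from Lemma~\ref{lmjun}(c). An element of the domain of the adjoint has components in $W_2^{m_j}$, and its boundary data annihilate each $\Lambda_v$. By Lemma~\ref{lmjun}(b), $\tau_v$ is a bounded function of $(T_v\phi,t_v)$. Since the spaces $\Lambda_v$ are Lagrangian, $\gr$ is a self-adjoint operator.

Put
\[
\theta:=N^{-1}+\de^{1/m},\qquad\eta:=e^{-\beta N/3},\qquad\rho:=\theta^{1/2}+\mu+\eta/\de.
\]
We have to bound the difference of the resolvents by $C\rho$. Both resolvents and $\J$ are uniformly bounded, so we may assume that $\eta\leqslant\de$. We call $\Phi=(\phi,t)$ \emph{slow} if $\|\Phi\|\leqslant C$ and $\|\D\phi\|\leqslant C\de$. No vertex conditions are required here.

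\begin{lemma}\label{slow}
For slow $\Phi$ and $\wt\Phi$,
\begin{gather}
\sum_{a=1}^{m_j}\|\phi_j^{(a)}\|\leqslant C\theta,\qquad\sum_e\sum_j\sum_{a<m_j}\sup_e|\phi_j^{(a)}|^2\leqslant C\theta,\label{s1}\\
(\J\Phi,\J\wt\Phi)=(\Phi,\wt\Phi)+O(\theta^{1/2}+\eta).\label{s2}
\end{gather}
\end{lemma}

\begin{proof}
On an interval of length at least $c/\sigma$ we have, for $0\leqslant a<m_j$, the standard inequality
\begin{equation}\label{interp}
\|\phi_j^{(a)}\|+\sigma^{-1/2}\sup|\phi_j^{(a)}|\leqslant C\big(\sigma^a\|\phi_j\|+\sigma^{a-m_j}\|\phi_j^{(m_j)}\|\big).
\end{equation}
Taking $\sigma=\theta$ and using $\de\leqslant C\theta^{m_j}$, we obtain \eqref{s1}.

The trapped modes decay exponentially. Hence $J_0^*J_0=I+O(\eta)$, and $(J_0t,J\wt\phi)=O(\theta^{1/2})$ by \eqref{s1}. The same holds for $(J\phi,J_0\wt t)$.

The product of $\psi_j$ and $\psi_l$ in $L_2(\Pi_n)$ equals $e^{i(k_j-k_l)n}$ times a constant. If $k_j=k_l$ modulo $2\pi$, this constant is $\delta_{jl}$. By the Poincar\'e inequality, such pairs contribute $(\phi,\wt\phi)+O(\theta)$ to $(J\phi,J\wt\phi)$. The remaining pairs contribute $O(\theta)$, by summation by parts in $n$ and \eqref{s1}.
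\end{proof}

Let $\|f\|_{L_2(\Omega)}=1$ and put
\[
u:=\de(\cH-E-\de\la)^{-1}f,\qquad F:=\A u=\de(f+\la u).
\]
Then $\|F\|\leqslant C\de$, and $\|u\|_\V\leqslant C$ by the G\aa rding inequality. We shall construct a slow $\Phi$ in the domain of $\gr$ such that $\J\Phi$ is close to $u$ and $\Phi$ almost solves the equation on the graph.

\medskip\noindent\emph{The junctions.}
We regard $\zeta_vu$ as a function on $\Omega_v$. By \eqref{comm}, $\A(\zeta_vu)$ differs from $\zeta_vF$ by a functional supported at a distance about $N/3$ from the core. These functionals are $O(\eta)$ in $\V^*_{-\beta}$. By Lemma~\ref{lmjun}(a) we can write $\A(\zeta_vu)=\A y_v+\tau_v$, where
\begin{equation}\label{tau}
\big(\|y_v\|_{(-\beta)}\big)_v=O(\de),\qquad\tau=O(\de),\qquad\tau=J_0^*F+O(\eta+\mu\de).
\end{equation}
The function $s_v:=\zeta_vu-y_v$ solves \eqref{pair} with the right hand side $\tau_v$. We put
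\[
t_v:=P_vs_v,\qquad\wh u:=u-J_0t.
\]
Then $\|t\|\leqslant C$ and $\|\wh u\|_\V\leqslant C$.

Let $K_v$ be the union of $C_v$ and the adjacent cells. On $K_v$ we have $\wh u=s_v-t_v+y_v$, and $p^v(t_v)=0$. Lemma~\ref{lmjun}(b) and \eqref{tau} give
\begin{gather}
\big(p^v(\wh u)-p(s_v)\big)_v=O(\de),\label{bv}\\
\sum_v\|\wh u\|^2_{W_2^r(K_v)}\leqslant C\Big(\sum_v|p^v(\wh u)|^2+\mu^2+\de^2\Big).\label{core}
\end{gather}
The functions $t_v$ solve the homogeneous equation on the outlets and decay exponentially. Therefore
\begin{equation}\label{edge}
\langle\A\wh u,Y\rangle=(F,Y)+O(\eta\|Y\|_\V)\quad\text{for all $Y\in\V$ vanishing on the cores}.
\end{equation}

\medskip\noindent\emph{The spline.}
On an edge put $p_n:=p_n(\wh u)$ for $0\leqslant n\leqslant N_e-1$. On each interval $(n,n+1)$ with $n\leqslant N_e-2$, let $g$ be the unique element of $\cP$ such that
\begin{equation}\label{g}
(g,\wt p)_{L_2(n,n+1)}=\langle\A\wh u,\chi_n\Psi[\wt p]\rangle\quad\text{for all }\wt p\in\cP.
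\end{equation}
On the last interval of a finite edge put $g=0$. By \eqref{loc} and \eqref{edge}, $\|g\|\leqslant C\de$ on the whole graph.

Let $\phi^0$ solve $\D\phi^0=g$ and have the Taylor polynomial $p_0$ at $x=0$. By \eqref{flux} and \eqref{pn}, the right hand side of \eqref{g} equals $\q(p_n-p_{n+1},\wt p)$. We compare this with \eqref{green} and use induction on $n$. It follows that \emph{the Taylor polynomial of $\phi^0$ at the point $n$ is $p_n$}, and that at $N_e$ it is $p_{N_e-1}$. In particular,
\[
T_v\phi^0=p^v(\wh u).
\]
By \eqref{loc}, $\|\phi^0\|_{L_2(n,n+1)}\leqslant C(\|\wh u\|_n+\|g\|_{L_2(n,n+1)})$. Hence $(\phi^0,t)$ is slow. Now \eqref{s1} and \eqref{core} yield
\begin{equation}\label{core2}
\sum_v\|\wh u\|^2_{W_2^r(K_v)}\leqslant C\rho^2.
\end{equation}

On each edge we apply \eqref{line} to the function $(\xi_0-\xi_{N_e-1})\wh u$, with $\xi_\infty=0$. Its image under $\A$ is estimated by \eqref{comm}, \eqref{edge} and \eqref{core2}. On the end cells we use \eqref{loc} and \eqref{core2} directly. This gives
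\[
\sum_e\sum_n\|\wh u-\Psi[p_n]\|_n^2\leqslant C\rho^2.
\]
The last inequality in \eqref{loc} implies
\[
\|\Psi[p_n]-J\phi^0\|_{L_2(\Pi_n)}\leqslant C\sum_j\sum_{a=1}^{m_j}\|(\phi_j^0)^{(a)}\|_{L_2(n,n+1)}.
\]
By \eqref{s1} and \eqref{core2} we conclude that $\|\wh u-J\phi^0\|\leqslant C\rho$.

By \eqref{bv} there is a function $\phi^1$, supported in the unit intervals at the ends of the edges, such that
\[
T_v(\phi^0+\phi^1)=p(s_v),\qquad\|\phi^1\|+\|\D\phi^1\|\leqslant C\de.
\]
Put $\Phi:=(\phi^0+\phi^1,t)$. This element is slow and belongs to the domain of $\gr$, and
\begin{equation}\label{close}
\gr\Phi=(g+\D\phi^1,\tau),\qquad\|u-\J\Phi\|\leqslant C\rho.
\end{equation}

\medskip\noindent\emph{The equation on the graph.}
Take a unit vector $\wt f$ in the space of $\gr$ and put
\[
\wt\Phi=(\wt\phi,\wt t):=(\de^{-1}\gr-\overline\la)^{-1}\wt f.
\]
This element is slow. Let $b_{j,n}$ be the mean of $\wt\phi_j$ over $(n,n+1)$. On each edge define
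\[
Y:=\sum_{0\leqslant n\leqslant N_e-2}\chi_n\sum_jb_{j,n}\psi_j,
\]
and let $Y=0$ on the cores. Then $\|Y\|_\V\leqslant C$. On an inner cell, $Y-J\wt\phi=\chi_{n-1}\sum_j(b_{j,n-1}-b_{j,n})\psi_j$. On the end cells this difference is controlled by $\sup|\wt\phi|$. So $\|Y-J\wt\phi\|\leqslant C\theta^{1/2}$ by \eqref{s1}.

In the product $(g,\wt\phi)$ we replace $\wt\phi$ by its means, at the cost $O(\de\theta)$. We then apply \eqref{g} with constant $\wt p$, and after that \eqref{edge}:
\[
(g,\wt\phi)=\langle\A\wh u,Y\rangle+O(\de\theta)=(F,J\wt\phi)+O(\de\rho).
\]
Next, $(\D\phi^1,\wt\phi)=O(\de\theta^{1/2})$ by \eqref{s1} and the location of the support of $\phi^1$. Also $(\tau,\wt t)=(F,J_0\wt t)+O(\de\rho)$ by \eqref{tau}. Adding the three relations, we obtain
\[
\de^{-1}(\gr\Phi,\wt\Phi)=(f+\la u,\J\wt\Phi)+O(\rho).
\]
By \eqref{close} and \eqref{s2}, $(u,\J\wt\Phi)=(\Phi,\wt\Phi)+O(\rho)$. Consequently,
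\[
(\Phi,\wt f)=\big((\de^{-1}\gr-\la)\Phi,\wt\Phi\big)=(\J^*f,\wt\Phi)+O(\rho)
=\big((\de^{-1}\gr-\la)^{-1}\J^*f,\wt f\big)+O(\rho).
\]
Since $\wt f$ is arbitrary, $\|\Phi-(\de^{-1}\gr-\la)^{-1}\J^*f\|\leqslant C\rho$. Together with \eqref{close} this proves Theorem~\ref{th1}.

\section{Proofs of Theorems~\ref{th2} and~\ref{th3}}

For $\mu=0$ we have $\gr=\gr_0\oplus0$, where $\gr_0$ is the operator $\D$ with the conditions $T_v\phi\in\cL_v$. Therefore
\begin{equation}\label{split}
\J(\de^{-1}\gr-\la)^{-1}\J^*=J(\de^{-1}\gr_0-\la)^{-1}J^*-\la^{-1}J_0J_0^*.
\end{equation}
Written in the monomials $(x-x_e)^a$, the space $\cL_v$ depends on the lengths of the edges only through the factors $e^{ik_jN_e}$. These act unitarily and preserve the weights.

\begin{proof}[Proof of Theorem~\ref{th2}]
Let $W$ be the operator in $\cP_v$ that multiplies each monomial by its weight. The form $\q_v$ pairs the weight $w$ only with the weight $1-w$. Hence
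\begin{equation}\label{hom}
\q_v(\de^{-W}p,\de^{-W}\wt p)=\de^{-1}\q_v(p,\wt p),
\end{equation}
and the space $\de^{-W}\cL_v$ is Lagrangian.

Choose a basis of $\cL_v$ adapted to the filtration by weight. The leading parts of its elements form a basis of $\cL_v^0$. If such an element $p$ has weight $w$, then $\de^w\de^{-W}p$ differs from its leading part by $O(\de^\gamma)$. So the gap between $\de^{-W}\cL_v$ and $\cL_v^0$ is $O(\de^\gamma)$, uniformly in $v$. It follows that $\cL_v^0$ is Lagrangian and that $\ef$ is self-adjoint. The dilation in the theorem acts on the boundary data as $\de^{-W}$. This map preserves $\cL_v^0$, which proves the last assertions.

For unit vectors $f,\wt f$ put
\[
\phi=(\de^{-1}\gr_0-\la)^{-1}f,\qquad\wt\phi=(\de^{-1}\ef-\overline\la)^{-1}\wt f.
\]
By the condition on $N$, we may use \eqref{interp} with $\sigma=\de^{1/m_j}$ in each channel. It shows that the families $\de^{-W}T_v\phi$ and $\de^{-W}T_v\wt\phi$ are bounded in $\ell_2$. Their elements lie in $\de^{-W}\cL_v$ and in $\cL_v^0$, respectively. By \eqref{green} and \eqref{hom},
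\[
(f,\wt\phi)-(\phi,\wt f)=\sum_v\q_v(\de^{-W}T_v\phi,\de^{-W}T_v\wt\phi)=O(\de^\gamma).
\]
Thus the two resolvents on the graph differ by $O(\de^\gamma)$. Under the condition on $N$, the bound in Theorem~\ref{th1} is $O(\de^{1/(2m)})$. It remains to use \eqref{split}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th3}]
We take $\de=\e^m$. Then the bound in Theorem~\ref{th1} is $O(\e^{1/2})$. By \eqref{split} it suffices to study
\[
R_\e(\la):=U_\e^*(\e^{-m}\gr_0-\la)^{-1}U_\e.
\]
We do this by analyticity in $\e$, as is done for graphs with short edges in \cite{BBK}. The function $\phi=R_\e(\la)f$ solves
\begin{equation}\label{ode}
c_jD^{m_j}\phi_j=\e^{m-m_j}(\la\phi_j+f_j)\quad\text{on }(0,\ell_e).
\end{equation}
At each vertex, the vector of the numbers $\e^a\phi_j^{(a)}$ belongs to a subspace that is independent of $\e$. We keep these subspaces fixed and consider the problem for all complex $\e$. For every $\e>0$ it is self-adjoint, so $\|R_\e(\la)\|\leqslant|\operatorname{Im}\la|^{-1}$.

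The solution of \eqref{ode} is an entire function of $\e$, linear in $f$ and in the Cauchy data at $x=0$. The vertex conditions form a square linear system for these data, because $\dim\cL_v=\frac12\dim\cP_v$. Its coefficients are entire in $\e$, and its determinant does not vanish for $\e>0$. Hence $R_\e(\la)$ is a meromorphic operator function of $\e$. It is bounded for $\e>0$, so it has no pole at zero, and
\[
R_\e(\la)=R(\la)+O(\e).
\]

The resolvent identity and the relation $R(\la)^*=R(\overline\la)$ pass to the limit. Therefore the kernel of $R(\la)$ is independent of $\la$, and on its orthogonal complement $R(\la)$ is the resolvent of a self-adjoint operator. The description of $\phi=R(\la)f$ follows by letting $\e\to0$ in \eqref{ode}.
\end{proof}

\end{document}
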